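\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conn}{\leftrightarrow}
\DeclareMathOperator{\Sep}{Sep}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A Short Proof of Robust Reconstruction on Trees with Many Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the $q$-state Potts broadcast process with copy probability $\lambda$ on a Galton-Watson tree of mean offspring $d$, where $d\lambda>1$. Lee recently proved that, as $q\to\infty$, diffuse noise on a sufficiently deep boundary has a vanishing effect on the posterior of the root, even if almost every observation is wrong. We give a short, self-contained proof of this theorem. It combines an exact formula for the posterior under side information with a single list-decoding recursion, and it needs no separate treatment of vanishing label retention. The proof uses only a finite second moment of the offspring distribution, whereas the original theorem assumes a number of moments that diverges as $\lambda\downarrow1/d$.
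\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the Potts broadcast process, the root of a tree holds a uniform label from $[q]=\{1,\dots,q\}$. Every other vertex inherits the label of its parent with probability $\lambda\in(0,1)$ and draws a new uniform label otherwise. An observer sees the tree and the labels in one deep generation, called the boundary, and tries to infer the label of the root. In the robust version of the problem, each boundary label passes through a noisy channel before it is seen.

Lee~\cite{Lee26} studied the following question on Galton-Watson trees with mean offspring $d$.
\begin{center}
\begin{minipage}{0.82\textwidth}
\itshape
If $d$ and $\lambda$ are fixed while the alphabet and the depth grow, does the observer lose anything to the noise?
\end{minipage}
\end{center}
Lee showed that, for a large class of channels, nothing is lost in the limit. The purpose of this paper is to give a simpler proof. The result, stated precisely in Theorem~\ref{thm:main}, is as follows.

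\begin{thm}[Informal]
Let $d\lambda>1$ and let the offspring distribution have finite variance. Suppose that the expected number of correctly observed copies of the root label diverges, and that the noise gives little probability to any one wrong label. Then, as $q\to\infty$, the noisy and noiseless root posteriors merge in expected total variation, and both reconstruction accuracies tend to the same positive constant.
\end{thm}

\subsection{Related Work}

For two labels, reconstruction is possible exactly above the Kesten-Stigum threshold $d\lambda^2=1$~\cite{KS66,BRZ95,EKPS00}. For larger alphabets this threshold need not be sharp~\cite{Mossel01,Sly11}. In particular, Mossel~\cite{Mossel01} proved that $d\lambda>1$ suffices on regular trees once $q$ is large. That proof tests whether a label occupies all the leaves of some diluted subtree, meaning a subtree that branches a prescribed amount every $\ell$ generations. Mossel, Roch, and Sly~\cite{MRS11} used diluted binary subtrees in the same way for phylogenetic inference.

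At fixed $q$, Janson and Mossel~\cite{JM04} showed that the Kesten-Stigum threshold governs reconstruction under arbitrarily strong boundary noise. That noise leaves the optimal accuracy unchanged was proved for two labels by Mossel, Neeman, and Sly~\cite{MNS16} when $d\lambda^2$ is large, and by Yu and Polyanskiy~\cite{YP24} without that restriction. Chin and Sly~\cite{CS20} and Gu and Polyanskiy~\cite{GP23} obtained results for general $q$ sufficiently far above the threshold.

The closest work is Lee's paper~\cite{Lee26}, which contains the only earlier proof of the growing-alphabet theorem that we know. That proof has three stages. It first establishes robustness for labels in $[0,1]$. It then treats finite $q$ with constant label retention, by coupling the two noisy models on a slowly growing neighborhood of the root and iterating a block decoder below it. Finally, it reduces vanishing retention to constant retention by a second decoder, whose analysis requires higher moments of component sizes.

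We keep several of Lee's ideas: stopping at the first vertices whose label is witnessed in two branches, the monotonicity of posterior weights under pruning~\cite[Lemma~2.11]{Lee26}, the union bound over pairs in a block~\cite[Lemma~3.6]{Lee26}, and the closing use of Jensen's inequality. The two-witness principle appears earlier in work of Mossel and Steel~\cite{MS04}, and our list recursion is a variant of Mossel's diluted-subtree test. The conditioned percolation in Section~\ref{sec:posterior} is the wired arboreal gas, studied on regular trees by Ray and Xiao~\cite{RX21} and Easo~\cite{Easo21}. We analyze it through ratios of partition functions, as in~\cite[Section~2]{RX21}. The resulting recursion is also the conductance recursion for the network that Lyons~\cite{Lyons92} associates with percolation on a tree.

Our contribution consists of two steps. The first is a choice of side information under which the posterior is explicit at every finite $q$ and every depth. This removes the noisy continuum model, the coupling, and the intermediate scale. The second is to start the diluted-subtree test from long lists of candidates and to show that the lists shrink. This removes the second decoder and all the higher-moment estimates. No result of the papers above is used in our proofs.

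\subsection{Main Results}

Let $T$ be a Galton-Watson tree with root $\rho$ and offspring variable $D$, and let $d=\ee D$. We write $|u|$ for the depth of $u$, $T_u$ for the subtree rooted at $u$, and $T_{\le k}$ for the tree up to depth $k$. The descendants $k$ generations below $u$ form the set $L_k(u)$, and $L_k:=L_k(\rho)$. A \emph{branch} of $u$ is the subtree rooted at one of its children.

\begin{defin}[Broadcast Model]
Declare each edge of $T$ \emph{open} independently with probability $\lambda\in(0,1)$, and write $u\conn v$ if $u$ and $v$ lie in the same open component. Give the components independent labels with law $\mu$, and let $\tau_u$ be the label of the component of $u$. In the \emph{$q$-state Potts model}, $\mu$ is uniform on $[q]$. In the \emph{continuum model}, $\mu$ is uniform on $[0,1]$.
\end{defin}

In the Potts model, the labels form a Markov chain on $T$ with transition matrix $M=\lambda I+\frac{1-\lambda}{q}\one\one^\top$. The noise is described by a $q\times q$ stochastic matrix $\Delta=\Delta^{(q)}$. Given the tree, the edge states and the labels, the observations $(\tilde\tau_v)_{v\in L_k}$ are independent, and $\tilde\tau_v=j$ with probability $\Delta_{\tau_v,j}$. Put
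\[
a_q:=\min_i\Delta_{ii},\qquad b_q:=\max_{i\ne j}\Delta_{ij}.
\]

\begin{defin}[Posteriors and Accuracies]
The noiseless and noisy root posteriors are
\[
X_{q,k}(i):=\Pr(\tau_\rho=i\mid T_{\le k},\tau_{L_k}),\qquad
W_{q,k}(i):=\Pr(\tau_\rho=i\mid T_{\le k},\tilde\tau_{L_k}).
\]
Along a sequence of depths $(k_q)$, the corresponding Bayes-optimal accuracies are
\[
p_T(q):=\ee\max_iX_{q,k_q}(i),\qquad \tilde p_T(q):=\ee\max_iW_{q,k_q}(i).
\]
In the continuum model, let $E_k^\star$ be the optimal probability of guessing $\tau_\rho$ from $(T_{\le k},\tau_{L_k})$. By the Markov property, $E_k^\star$ decreases to a limit $E_\infty^\star$.
\end{defin}

\begin{assumption}\label{assump:main}
The law of $D$ and the parameter $\lambda$ are fixed. With $\zeta:=\frac{\log d}{\log(d\lambda)}$, as $q\to\infty$,
\begin{enumerate}
\item $d\lambda>1$ and $\ee D^2<\infty$,
\item $a_q(d\lambda)^{k_q}\to\infty$, and
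\item $b_q=o(a_q^{\zeta+\eps})$ for some fixed $\eps>0$.
\end{enumerate}
\end{assumption}

We write $\|\nu-\nu'\|=\sup_I|\nu(I)-\nu'(I)|$ for total variation distance.

\begin{thm}\label{thm:main}
Under Assumption~\ref{assump:main}, as $q\to\infty$,
\[
\ee\|X_{q,k_q}-W_{q,k_q}\|\to0\qquad\text{and}\qquad p_T(q),\ \tilde p_T(q)\to E_\infty^\star>0.
\]
\end{thm}

Lee's main theorem is a special case.

\begin{cor}[{\cite[Theorem~1.7]{Lee26}}]\label{cor:lee}
Suppose that $d\lambda>1$, that $a_q(d\lambda)^{k_q}\to\infty$, and that $\ee D^s<\infty$ and $b_q^{2s-1}/a_q^{2s\zeta}\to0$ for some integer $s>\zeta$. Then the conclusions of Theorem~\ref{thm:main} hold.
\end{cor}

\begin{proof}
Since $\zeta>1$, we have $s\ge2$. Hence Assumption~\ref{assump:main} holds with $\eps=\zeta/(2s-1)$.
\end{proof}

\begin{rem}
At or below the Kesten-Stigum threshold we have $\zeta\ge2$, and $\zeta\to\infty$ as $\lambda\downarrow1/d$. Throughout this range, the moment condition of Theorem~\ref{thm:main} is strictly weaker than that of Corollary~\ref{cor:lee}.
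\end{rem}

\begin{example}
Let the noise keep a label with probability $q^{-\theta}$ and otherwise output a uniform wrong label. Theorem~\ref{thm:main} applies if $d\lambda>1$, $\ee D^2<\infty$, $0<\theta<1/\zeta$ and $q^{-\theta}(d\lambda)^{k_q}\to\infty$. This example is given in~\cite{Lee26} for offspring distributions with all moments finite.
\end{example}

\subsection{Proof Idea}

Call a vertex a fork if open paths join it to the boundary through two of its branches. On each path from the root to the boundary, reveal the first fork and its label, or the endpoint and its label if there is no fork. The revealed vertices lie in distinct components, so their labels are independent and say nothing more about the edges above them. This holds even if some of the labels happen to coincide. The root posterior is therefore an explicit mixture whose weights do not depend on $q$. In Section~\ref{sec:posterior} we show that the forks of bounded depth almost determine this mixture.

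In Section~\ref{sec:lists} we recover those forks from the noisy boundary. Choose $h$ with $a_q(d\lambda)^h\asymp1$, and give each vertex $h$ generations above the boundary the list of \emph{all} labels observed below it. The list may be long, but it contains the true label with constant probability and any given false label with probability at most some $\beta=o(a_q^\eps)$. Now move upward in blocks of fixed height, keeping a label only when it is listed in two branches. The true label persists with constant probability, while each block shrinks the expected number of false labels by a factor $O(\beta)$, up to an additive $O(\beta)$. The initial expected length is $O(a_q^{-\zeta})$, so a bounded number of blocks clears the lists.

Thus the noisy observer can approximate the posterior of someone who knows more than the true boundary. Section~\ref{sec:proof} deduces the theorem from this.

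\subsection{Statement of AI Use}

The arguments and text of this paper were produced by an AI system.

\section{The Root Posterior Given the First Forks}\label{sec:posterior}

Everything in this section applies to both the Potts model and the continuum model. In the continuum model there are no noisy labels, and $\tilde\tau$ should be omitted.

\subsection{Survival and Forks}

Let $Z_n:=|\{v\in L_n:\rho\conn v\}|$. This is a Galton-Watson process with mean $d\lambda>1$ and finite variance. The only outside results we need are two classical facts about such a process~\cite[Chapter~I]{AN72}.
\begin{enumerate}
\item[(GW1)] It survives with positive probability, and $Z_n\to\infty$ almost surely on survival.
\item[(GW2)] $\ee Z_n=(d\lambda)^n$, and $\ee Z_n^2\le C_0(d\lambda)^{2n}$ for a constant $C_0$ independent of $n$.
\end{enumerate}

\begin{defin}
A vertex $u$ with $|u|<k$ is a \emph{$k$-fork} if it is connected to vertices of $L_k$ in two of its branches. It is an \emph{$\infty$-fork} if it is a $k$-fork for every $k>|u|$. Let $F_k$ be the event that $\rho$ is a $k$-fork, so that $F_k\downarrow F_\infty$.
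\end{defin}

With positive probability the root has two open edges, so (GW1) gives $\varphi:=\Pr(F_\infty)>0$. By (GW1) and bounded convergence,
\[
\eta_m:=\ee\big[(1-\varphi)^{Z_m}\one\{Z_m>0\}\big]\to0\qquad\text{as }m\to\infty.
\]

\subsection{An Exact Posterior and Its Truncation}

Fix $k\ge1$. Let $A$ be the set of vertices that are $k$-forks or belong to $L_k$, and that have no $k$-fork as a strict ancestor. This is an antichain: none of its vertices is an ancestor of another. For $m<k$, let $A_m:=\{x\in A:|x|\le m\}$.

Given a fixed tree and a finite antichain $B$, let $\Sep(B)$ be the event that the vertices of $B$ lie in distinct open components. Define
\[
w_B(x):=\Pr(\rho\conn x\mid\Sep(B))\quad(x\in B),\qquad w_B(\dagger):=1-\sum_{x\in B}w_B(x),
\]
where $\dagger$ stands for the outcome that $\rho$ is connected to no vertex of $B$. Set
\[
\pi_B:=w_B(\dagger)\,\mu+\sum_{x\in B}w_B(x)\,\delta_{\tau_x}.
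\]
The weights are deterministic functions of the subtree spanned by $\rho$ and $B$, and they do not depend on $\mu$. For a random antichain such as $A$, we evaluate these functions at its realized value.

\begin{lem}\label{lem:exact}
The vertices of $A$ lie in distinct open components. Given
\[
\cG:=\sigma(T_{\le k},A,\tau_A,\tau_{L_k},\tilde\tau_{L_k}),
\]
the root is connected to $x\in A$ with probability $w_A(x)$, and $\tau_\rho$ has law $\pi_A$.
\end{lem}

\begin{proof}
Fix $T_{\le k}$ and a possible value $B$ of $A$. Then $B$ is an antichain that meets every path from $\rho$ to $L_k$. Call an edge of $T_{\le k}$ \emph{lower} if it lies in $T_x$ for some $x\in B$, and \emph{upper} otherwise. Let $H$ be the event that every vertex of $B\setminus L_k$ is a $k$-fork. On $H$, each vertex of $B$ has an open path down to $L_k$. A strict ancestor of a vertex of $B$ is then a $k$-fork exactly when it is the last common ancestor of two connected vertices of $B$. Hence
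\[
\{A=B\}=H\cap\Sep(B).
\]
This proves the first claim. Note that $H$ depends only on the lower edges, and $\Sep(B)$ only on the upper edges.

Given any configuration of upper edges in $\Sep(B)$, the labels $\tau_B$ are independent with law $\mu$. The joint law of $\tau_B$, the lower edges, $\tau_{L_k}$ and $\tilde\tau_{L_k}$ is therefore the same for all such configurations. It follows that, given $A=B$ and all these variables, the upper edges have law $\Pr(\,\cdot\mid\Sep(B))$. This proves the second claim. If $\rho\conn x\in B$, then $\tau_\rho=\tau_x$. If $\rho$ is connected to no vertex of $B$, its component misses every $T_x$ with $x\in B$, so its label is independent of the revealed variables and has law $\mu$. This proves the third claim.
\end{proof}

Next we show that deleting vertices from an antichain can only increase the remaining weights. This is the monotonicity behind~\cite[Lemma~2.11]{Lee26}.

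\begin{lem}\label{lem:monotone}
If $B'\subseteq B$ are finite antichains, then $w_B(x)\le w_{B'}(x)$ for every $x\in B'\cup\{\dagger\}$.
\end{lem}

\begin{proof}
The cases $B=\emptyset$ and $B=\{\rho\}$ are immediate. Otherwise, let $U\ni\rho$ be the set of strict ancestors of vertices of $B$. For $u\in U$ and $x\in B\cap T_u$, let $z_u(x)$ be the probability that $\Sep(B\cap T_u)$ holds and $u\conn x$. Let $z_u(\dagger)>0$ be the probability that it holds and $u$ is connected to no vertex of $B\cap T_u$. Put $r_u(x):=z_u(x)/z_u(\dagger)$ and $R_u:=\sum_{x\in B\cap T_u}r_u(x)$, so that
\begin{equation}\label{eq:weights}
w_B(x)=\frac{r_\rho(x)}{1+R_\rho},\qquad w_B(\dagger)=\frac1{1+R_\rho}.
\end{equation}

Let $v$ be the child of $u$ on the path to $x$. The other branches of $u$ contribute the same factor to $z_u(x)$ and to $z_u(\dagger)$. Thus $r_u(x)=\lambda/(1-\lambda)$ if $v=x$, and otherwise
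\begin{equation}\label{eq:ratio}
r_u(x)=\frac{\lambda z_v(x)}{z_v(\dagger)+(1-\lambda)\sum_{y\in B\cap T_v}z_v(y)}=\frac{\lambda\,r_v(x)}{1+(1-\lambda)R_v}.
\end{equation}
Summing over $x$ gives
\[
R_u=\frac{\lambda}{1-\lambda}\,|L_1(u)\cap B|+\sum_{v\in L_1(u)\cap U}\frac{\lambda R_v}{1+(1-\lambda)R_v}.
\]
The same equations hold for $B'$, with the same set $U$; mark the corresponding quantities with primes. The last expression is increasing in $B$ and in each $R_v$, so induction toward the root gives $R'_u\le R_u$ for all $u\in U$. For $x\in B'$, applying~\eqref{eq:ratio} along the path from $x$ to $\rho$ then gives $r'_\rho(x)\ge r_\rho(x)$. The lemma follows from~\eqref{eq:weights}.
\end{proof}

\begin{prop}\label{prop:truncate}
For all $m<k$, we have $\ee\|\pi_A-\pi_{A_m}\|\le\eta_m$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:monotone}, $\pi_A(I)-\pi_{A_m}(I)\le\sum_{x\in A\setminus A_m}w_A(x)$ for every measurable set $I$ of labels. Taking complements, the same sum bounds $\|\pi_A-\pi_{A_m}\|$. By Lemma~\ref{lem:exact}, its expectation is the probability that $\rho$ is connected to $A\setminus A_m$.

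On that event $Z_m>0$, and none of the vertices counted by $Z_m$ is an $\infty$-fork. Indeed, if one were, the first $k$-fork on the path to it would belong to $A_m$, and the component of the root would contain two vertices of $A$. Given the first $m$ generations and their edge states, the vertices of $L_m$ are $\infty$-forks independently with probability $\varphi$. The event therefore has probability at most $\eta_m$.
\end{proof}

\section{Recovering the Forks by List Decoding}\label{sec:lists}

We now work in the Potts model under Assumption~\ref{assump:main}. We abbreviate $k_q,a_q,b_q$ to $k,a,b$ and take $q$ large. Note that $k\to\infty$, because $a\le1$.

\begin{prop}\label{prop:decode}
For each fixed $m$, there is an estimator based on $(T_{\le k},\tilde\tau_{L_k})$ that equals $(A_m,\tau_{A_m})$ with probability tending to one as $q\to\infty$.
\end{prop}

We first choose a block height. Put $c:=\min\{\varphi/2,\,1/(1+C_0)\}$. For $\ell\ge1$, count in each branch of $\rho$ the vertices of $L_\ell$ connected to $\rho$. Let $N_\ell$ be the second largest count, or $0$ if there are fewer than two branches. Then $F_\ell=\{N_\ell>0\}$. By (GW1), almost surely $N_\ell$ either is eventually zero or tends to infinity. Hence
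\[
\gamma_\ell:=2\,\ee\big[(1-c)^{N_\ell}\one\{N_\ell>0\}\big]\to0\qquad\text{as }\ell\to\infty.
\]
Fix any $\ell$, independent of $q$, with $\gamma_\ell\le\varphi/2$.

Let $h\ge0$ be the least integer such that $h\equiv k\pmod\ell$ and $a(d\lambda)^h\ge1$. Then $a(d\lambda)^h\le(d\lambda)^\ell$, and
\begin{equation}\label{eq:scales}
d^h\le d^\ell a^{-\zeta},\qquad n:=\frac{k-h}{\ell}\to\infty,\qquad \beta:=d^h\Big(b+\frac1q\Big)=o(a^\eps).
\end{equation}
The first claim follows from $d=(d\lambda)^\zeta$, and the second from $a(d\lambda)^k\to\infty$. For the third, it suffices to check that $1/q=o(a^{\zeta+\eps})$. This is clear along those $q$ with $a>1/2$. When $a\le1/2$, summing a row of $\Delta$ with diagonal entry $a$ gives $1\le a+qb$, so $1/q\le2b$.

\begin{defin}[Lists]
For $0\le t\le n$, the vertices of depth $k-h-t\ell$ form \emph{stage $t$}. A vertex $u$ in stage $0$ receives the list
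\[
S_u:=\{\tilde\tau_v:v\in L_h(u)\}.
\]
A vertex $u$ in a later stage receives the list
\[
S_u:=\{j:\ j\in S_v\cap S_{v'}\text{ for some }v,v'\in L_\ell(u)\text{ in different branches of }u\}.
\]
For $u$ in stage $t$, let $P_t(i,j):=\Pr(j\in S_u\mid\tau_u=i)$, where the probability also averages over $T_u$.
\end{defin}

The root is in stage $n$. The next two lemmas show that its list is likely to be $\{\tau_\rho\}$ on $F_\ell$ and empty otherwise.

\begin{lem}\label{lem:true}
We have $\Pr(F_\ell\cap\{\tau_\rho\notin S_\rho\})\le\gamma_\ell$.
\end{lem}

\begin{proof}
We show by induction that $P_t(i,i)\ge c$ for all $i$ and $t$. Below a vertex in stage $0$, the number of observations equal to its label stochastically dominates $V\sim\mathrm{Bin}(Z_h,a)$, whatever that label is. We have $\ee V=a(d\lambda)^h\ge1$, and by (GW2),
\[
\ee V^2\le\ee V+a^2\,\ee Z_h^2\le(1+C_0)(\ee V)^2.
\]
Cauchy-Schwarz gives $P_0(i,i)\ge\Pr(V>0)\ge1/(1+C_0)\ge c$.

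Now let $u$ be in stage $t+1$, and define $N_\ell$ and $F_\ell$ within $T_u$. Condition on $\tau_u=i$ and on the first $\ell$ generations of $T_u$ with their edge states. The vertices of $L_\ell(u)$ connected to $u$ list $i$ independently, each with probability $P_t(i,i)\ge c$. On $F_\ell$, two branches contain at least $N_\ell$ such vertices each, so $i\notin S_u$ with probability at most $2(1-c)^{N_\ell}$. Averaging gives
\[
\Pr(F_\ell\cap\{i\notin S_u\}\mid\tau_u=i)\le\gamma_\ell.
\]
Hence $P_{t+1}(i,i)\ge\varphi-\gamma_\ell\ge c$, which completes the induction. The last display with $u=\rho$ proves the lemma.
\end{proof}

\begin{lem}\label{lem:false}
As $q\to\infty$, both $\Pr(S_\rho\not\subseteq\{\tau_\rho\})$ and $\Pr(F_\ell^c\cap\{\tau_\rho\in S_\rho\})$ tend to zero.
\end{lem}

\begin{proof}
We track the probability of listing a given false label and the expected number of false labels:
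\[
\alpha_t:=\max_{i\ne j}P_t(i,j),\qquad \sigma_t:=\max_i\sum_{j\ne i}P_t(i,j).
\]
Every power of $M$ is a stochastic matrix with off-diagonal entries at most $1/q$. Hence $(M^h\Delta)_{ij}\le b+1/q$ for $i\ne j$, and a union bound gives $\alpha_0\le\beta$. Also $\sigma_0\le\ee|L_h|=d^h$. In the same way, the matrix $Q_t:=M^\ell P_t$ has off-diagonal entries at most $\alpha_t+1/q$ and row sums at most $1+\sigma_t$.

Let $u$ be in stage $t+1$. Condition on $\tau_u=i$ and on the first $\ell$ generations of $T_u$, but not on the edge states. Two vertices of $L_\ell(u)$ in different branches then have independent lists, each containing $j$ with probability $Q_t(i,j)$. The expected number of such pairs is $K:=d^{2\ell-2}\,\ee\binom D2<\infty$. Therefore $P_{t+1}(i,j)\le KQ_t(i,j)^2$, and so
\[
\alpha_{t+1}\le K(\alpha_t+1/q)^2,\qquad \sigma_{t+1}\le K(\alpha_t+1/q)(1+\sigma_t).
\]

By~\eqref{eq:scales}, for large $q$ we have $2K\beta\le a^\eps/2\le1/2$ and $n\eps\ge\zeta$. Since $1/q\le\beta$ and $K(2\beta)^2\le\beta$, the first recursion gives $\alpha_t\le\beta$ for all $t$. The second then gives $\sigma_{t+1}\le2K\beta(1+\sigma_t)$. Iterating,
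\[
\Pr(S_\rho\not\subseteq\{\tau_\rho\})\le\sigma_n\le(2K\beta)^nd^h+4K\beta\le2^{-n}d^\ell a^{n\eps-\zeta}+4K\beta\to0.
\]

Finally, if $F_\ell$ fails and $\tau_\rho\in S_\rho$, then some $v\in L_\ell$ that is not connected to $\rho$ lists $\tau_\rho$. Given the first $\ell$ generations and their edge states, the label of such a vertex is uniform and independent of $\tau_\rho$. It thus lists $\tau_\rho$ with probability at most $1/q+\alpha_{n-1}\le2\beta$. The second probability in the lemma is therefore at most $2\beta d^\ell$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decode}]
Let $J_u:=\{\tau_u\}$ if $u$ is a $k$-fork, and $J_u:=\emptyset$ otherwise. Since $F_\infty\subseteq F_k\subseteq F_\ell$, Lemmas~\ref{lem:true} and~\ref{lem:false} give
\[
\limsup_{q\to\infty}\Pr(S_\rho\ne J_\rho)\le\gamma_\ell+\Pr(F_\ell\setminus F_\infty).
\]
The most likely value of $J_\rho$ given $(T_{\le k},\tilde\tau_{L_k})$ is at least as accurate as $S_\rho$, and it does not depend on $\ell$. Letting $\ell\to\infty$ shows that its error probability tends to zero.

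For fixed $r$, the subtree at a vertex of depth $r$ is a copy of the model with boundary depth $k_q-r$, and these depths still satisfy Assumption~\ref{assump:main}. Since $\ee|T_{\le m}|<\infty$, a union bound shows that we can recover all the sets $J_u$ with $|u|\le m$ with probability tending to one. These sets determine $A_m$ and its labels.
\end{proof}

\section{Robust Reconstruction}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $m$ and write $k=k_q$. By Proposition~\ref{prop:decode}, there is a probability vector $Y$ on $[q]$, computed from $(T_{\le k},\tilde\tau_{L_k})$, such that $\Pr(Y\ne\pi_{A_m})\to0$. Proposition~\ref{prop:truncate} then gives $\ee\|\pi_A-Y\|\le\eta_m+o(1)$.

Given the tree and the true boundary, the noisy boundary is independent of $\tau_\rho$. Hence Lemma~\ref{lem:exact} and the tower property give
\[
X_{q,k}=\ee[\pi_A\mid T_{\le k},\tau_{L_k},\tilde\tau_{L_k}],\qquad W_{q,k}=\ee[\pi_A\mid T_{\le k},\tilde\tau_{L_k}].
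\]
The vector $Y$ is measurable under both conditionings, so conditional Jensen yields
\begin{equation}\label{eq:close}
\ee\|X_{q,k}-Y\|\le\eta_m+o(1),\qquad \ee\|W_{q,k}-Y\|\le\eta_m+o(1).
\end{equation}
Thus $\limsup_q\ee\|X_{q,k}-W_{q,k}\|\le2\eta_m$. Letting $m\to\infty$ proves the first assertion.

It remains to identify the limiting accuracy. Let $\Lambda(\nu):=\sup_j\nu(\{j\})$, which is $1$-Lipschitz in total variation. The number
\[
e_{k,m}:=\ee\max_{x\in A_m}w_{A_m}(x),\qquad\text{where }\max\emptyset:=0,
\]
depends only on the law of the percolated tree, so it is the same in the Potts and continuum models.

In the Potts model, the vertices of $A_m$ lie in distinct components. Their labels are therefore distinct except with probability at most $\ee\min\{1,|T_{\le m}|^2/q\}$, which tends to zero. When the labels are distinct, $\Lambda(\pi_{A_m})$ is within $1/q$ of $\max_{x\in A_m}w_{A_m}(x)$. Hence $\ee\Lambda(Y)=e_{k,m}+o(1)$. By~\eqref{eq:close}, both $p_T(q)$ and $\tilde p_T(q)$ are within $\eta_m+o(1)$ of $e_{k,m}$.

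In the continuum model, distinct components almost surely have distinct labels. A vertex $u$ is then a $k$-fork exactly when some label occurs on $L_k$ in two of its branches, and that label is $\tau_u$. So $\pi_A$ is a function of $(T_{\le k},\tau_{L_k})$, and by Lemma~\ref{lem:exact} it is the root posterior given these data. Thus $E_k^\star=\ee\Lambda(\pi_A)$, while $e_{k,m}=\ee\Lambda(\pi_{A_m})$. Proposition~\ref{prop:truncate} gives $|E_k^\star-e_{k,m}|\le\eta_m$.

Since $E_{k_q}^\star\to E_\infty^\star$, both accuracies are within $2\eta_m+o(1)$ of $E_\infty^\star$. Letting $m\to\infty$ proves their convergence. Finally, $\pi_A=\delta_{\tau_\rho}$ on $F_k$, so $E_k^\star\ge\Pr(F_k)\ge\varphi$ for every $k$, and $E_\infty^\star\ge\varphi>0$.
\end{proof}

\end{document}
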